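\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[A short proof of the rectangular lemma]{A short proof of the rectangular lemma for chromatic quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, Lee and Soh proved the rectangular lemma. It expands the chromatic quasisymmetric function $X_\lambda$ of a partition contained in a rectangle in terms of rectangular shapes, and gives each coefficient as a positive, unimodal sum over noncrossing matchings.

In this paper, we give a short proof of the whole statement. We write $\lambda$ as a word in rows and columns, and repeatedly erase one column together with its two neighboring rows. The matchings record which rows are erased together, and a single telescoping sum shows that this process computes the coefficients. We also recover the formulas of Lee and Soh for $q$-hit numbers and for the $e$-expansion of $X_\lambda$ in the abelian case.
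\end{abstract}
\maketitle

\section{Introduction}

In 1995, Stanley \cite{St95} attached to every graph a chromatic symmetric function. The conjecture of Stanley and Stembridge \cite{SS} on its $e$-positivity was reduced to natural unit interval orders by Guay-Paquet \cite{GP} in 2013, and was proved by Hikita \cite{Hi} in 2024. In 2016, Shareshian and Wachs \cite{SW} defined a $q$-analogue, the chromatic quasisymmetric function. For natural unit interval orders these functions $X_\lambda$ are indexed by partitions, and they satisfy three-term linear relations known as the modular law \cite{GP,Lee,AN}.

In 2022, Lee and Soh \cite[Theorem 14]{LS} proved the rectangular lemma, which extends these relations and those of Huh, Nam, and Yoo \cite{HNY} to every partition in an $\ell\times m$ rectangle with $\ell\le m$. For example, when $m\geq 2$, $m\ge a\ge b$, and there are at least $m+2$ vertices, it reads
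\begin{align*}
[m]_q[m-1]_qX_{(a,b)}={}&[m-a]_q[m-b-1]_qX_{\emptyset}+q^{2m-a-b}[b]_q[a-1]_qX_{(m,m)}\\
&+\big(q^{m-b-1}[2]_q[b]_q[m-a]_q+q^{m-a}[a-b]_q[m-1]_q\big)X_{(m)}.
\end{align*}
In general there are $2^\ell$ products, each indexed by a noncrossing matching.

The coefficients are $q$-hit numbers, and in that form the expansion is due to Guay-Paquet (unpublished). It was proved by Colmenarejo, Morales, and Panova \cite{CMP} with $q$-rook identities, by Nadeau and Tewari \cite{NT} with the PBW theorem for down-up algebras and the $q$-Klyachko algebra, and by Basu and Bhattacharya \cite{BB} in their study of $q$-Whittaker expansions. These proofs do not give the sum over matchings. The only proof of that formula we know of is the one in \cite{LS}. It checks that the formula satisfies the row and column relations, the latter by switching edges in three different ways and summing ratios of hook products, and then invokes a uniqueness result of Alexandersson \cite{Al}.

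In this paper, we derive the formula from an erasing process on words. We never check it against the modular law, and we need no uniqueness theorem, basis theorem, or rook theory. The only results used without proof are the classical facts in Section 2.2. The $q$-hit form of the expansion follows from the first of our three steps alone.

Several ingredients are known. The algebra of words modulo the modular law is Guay-Paquet's (see \cite{NT}). It is a down-up algebra, and the elements $g,h$ in Step I are standard in that theory \cite{BR,KMP}. The factorization in Step I is a form of the zigzag expansion of Nadeau and Tewari \cite[Section 3.3]{NT}, and the polynomial $P_\lambda$ is a rescaling of the product of Garsia and Remmel \cite{GR}. Lemma \ref{hook} is a case of the hook length formula of Bj\"orner and Wachs \cite{BW}. We include the short proofs of what we use. To our knowledge, the erasing process and Steps II and III are new.

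The paper is arranged as follows. Section 2 fixes notation and proves the modular law. Section 3 states and proves the rectangular lemma. Section 4 deduces the formulas for $q$-hit numbers and for the $e$-expansion.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $[k]_q=(1-q^k)/(1-q)$ for every integer $k$. We also set
\[N_{\ell,m}=[m]_q[m-1]_q\cdots[m-\ell+1]_q,\qquad [m]_q!=N_{m,m}.\]

\subsection{Chromatic quasisymmetric functions}

\begin{Def}[\cite{SW}]
The \emph{chromatic quasisymmetric function} of a graph $\Gamma$ on $[n]$ is
\[X_\Gamma=\sum_\kappa q^{\operatorname{asc}(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)}.\]
Here $\kappa:[n]\to\mathbb Z_{>0}$ runs over the proper colorings of $\Gamma$, and $\operatorname{asc}(\kappa)$ counts the edges $\{i<j\}$ with $\kappa(i)<\kappa(j)$.
\end{Def}

For a partition $\lambda\subset(n-1,\dots,1)$, let $X_\lambda$ be this function for the graph on $[n]$ in which $i<j$ are adjacent exactly when $j\le n-\lambda_i$. These are the incomparability graphs of natural unit interval orders. We write $\lambda\subset\ell\times m$ if $\lambda$ has at most $\ell$ parts, each at most $m$. Such a partition is \emph{abelian} when $\ell+m\le n$.

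\subsection{Unimodal polynomials}

A polynomial $\sum a_iq^i$ is \emph{palindromic with center} $z$ if $a_i=a_{2z-i}$ for all $i\in\mathbb Z$. It is \emph{unimodal} if its coefficients weakly increase and then weakly decrease. The palindromic unimodal polynomials in $\mathbb N[q]$ are closed under sums with a common center, and under products, for which the centers add \cite[Proposition 1]{St89}.

The coefficient $\binom{\ell}{k}_q=N_{k,\ell}/[k]_q!$ is the generating function, by inversions, of the arrangements of $k$ ones and $\ell-k$ zeros. It is palindromic with center $k(\ell-k)/2$, and it is unimodal by a theorem of Sylvester \cite{Sy}. Sylvester's theorem is needed only for the unimodality statements.

\subsection{Linear relations of chromatic quasisymmetric functions}

Let $W$ be the free algebra over $\mathbb Q(q)$ on the letters $R$ (row) and $C$ (column). Let $W_{\ell,m}$ be the span of the words with $\ell$ letters $R$ and $m$ letters $C$. For $\lambda\subset\ell\times m$, put $y_j=\lambda_{\ell+1-j}$ for $j\in[\ell]$ and
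\[w_\lambda=C^{y_1}RC^{y_2-y_1}R\cdots RC^{m-y_\ell},\]
so that the $j$-th $R$ has $y_j$ letters $C$ to its left. Every word in $W_{\ell,m}$ is of this form, and $w_{(m^r)}=R^{\ell-r}C^mR^r$.

Each word $v$ defines a graph on its letters. Two equal letters are always adjacent, and an $R$ is adjacent to a $C$ exactly when it stands to the left of that $C$. Number the vertices $1,2,\dots$ by taking first the $R$'s from right to left and then the $C$'s from right to left. Let $X(v)$ be the chromatic quasisymmetric function of this graph, and extend $X$ linearly to $W$. For $n\ge\ell+m$ we have
\begin{equation}\label{word}
X_\lambda=X(R^{n-m-\ell}w_\lambda),
\end{equation}
because the $R$ numbered $i$ is adjacent to every other vertex except $n-\lambda_i+1,\dots,n$.

\begin{Lem}[modular law \cite{GP,Lee,AN}]\label{modular}
The map $X$ vanishes on the two-sided ideal $J$ generated by
\[RCC-[2]_qCRC+qCCR\qquad\text{and}\qquad RRC-[2]_qRCR+qCRR.\]
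\end{Lem}

\begin{proof}
Place a generator between two fixed words. The three resulting graphs differ only in whether the single letter is joined to both, one, or none of the two repeated letters. The repeated letters are adjacent and consecutively numbered, and every fourth vertex is adjacent to both of them or to neither. Fix the set of two colors on the repeated letters, and fix the colors of all other vertices.

Let $\omega(a,b)$ be $q$, $0$, or $1$ according as $a<b$, $a=b$, or $a>b$. For the first generator, with color $a$ on $R$ and colors $b<b'$ on the $C$'s, put $\xi=\omega(a,b)$ and $\eta=\omega(a,b')$. For the second, with colors $a<a'$ on the $R$'s and color $b$ on $C$, put $\xi=\omega(a',b)$ and $\eta=\omega(a,b)$. In both cases $\xi=1$ or $\eta=q$. Up to a common factor, the two ways to color the repeated letters contribute $[2]_q\xi\eta$, $q\xi+\eta$, and $[2]_q$ to the three graphs. The total is
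\[[2]_q\big(\xi\eta-q\xi-\eta+q\big)=[2]_q(\xi-1)(\eta-q)=0.\qedhere\]
\end{proof}

\section{The rectangular lemma}

We first describe the terms of the formula. Let $I=\{a_1<\dots<a_r\}\subset[\ell]$. Write $r$ opening brackets. Then, for $j=1,\dots,\ell$, write a closing bracket if $j\in I$ and an opening bracket if $j\notin I$. Finish with $\ell-r$ closing brackets. This string is balanced, so it defines a noncrossing matching $G_I$ with $\ell$ edges. Label the brackets, from left to right, by
\[\underbrace{0,\dots,0}_{r},\ y_1,\dots,y_\ell,\ \underbrace{m,\dots,m}_{\ell-r}.\]
For an edge $\alpha$, let $\alpha^-$ and $\alpha^+$ be the labels of its left and right ends. Its \emph{length} $|\alpha|$ is the number of edges nested in it, counting $\alpha$ itself. Two edges are \emph{side by side} if neither is nested in the other, and $\rho_I$ denotes the number of such pairs.

\begin{Def}[\cite{LS}]\label{terms}
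For $\lambda$ with at most $\ell$ parts and any integer $m$, set
\begin{gather*}
f(\ell,m,\lambda,I)=\prod_{\alpha\in G_I}[\alpha^+-\alpha^--|\alpha|+1]_q,\qquad
c_I=\frac{[\ell]_q!}{\prod_{\alpha\in G_I}[\,|\alpha|\,]_q},\\
d_{\lambda,I}=rm-\sum_{i=1}^r(\ell-r+i-a_i)-\sum_{i=1}^r\lambda_{\ell+1-a_i},\\
F_r^{\ell,m}(\lambda)=\sum_{I\subset[\ell],\ |I|=r}q^{d_{\lambda,I}}\,c_I\,f(\ell,m,\lambda,I).
\end{gather*}
\end{Def}

Merging the first $r$ brackets into a vertex $0$ and the last $\ell-r$ into a vertex $\ell+1$ gives the graph $G_I$ as drawn in \cite{LS}, where $m$ is written $n-s$. The number $\ell-r+i-a_i$ counts the opening brackets after the closing bracket $a_i$, and these numbers add up to $\rho_I$. Hence
\begin{equation}\label{d}
d_{\lambda,I}=\sum_{\alpha\in G_I}(m-\alpha^+)-\rho_I.
\end{equation}

For example, $\ell=4$ and $I=\{1,4\}$ give
\[\begin{array}{cccccccc}
(&(&)&(&(&)&)&)\\
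0&0&\lambda_4&\lambda_3&\lambda_2&\lambda_1&m&m
\end{array}\]
and the term $q^{2m-\lambda_1-\lambda_4-2}\,[3]_q\,[\lambda_4]_q[\lambda_1-\lambda_2]_q[m-\lambda_3-1]_q[m-3]_q$.

\begin{Thm}[rectangular lemma, Lee--Soh]\label{rec}
Let $\lambda\subset\ell\times m$ with $\ell\le m$.
\begin{enumerate}[(a)]
\item For every $n\ge\ell+m$,
\[X_\lambda=\frac1{N_{\ell,m}}\sum_{r=0}^\ell F_r^{\ell,m}(\lambda)\,X_{(m^r)}.\]
\item Every term of $F_r^{\ell,m}(\lambda)$ lies in $\mathbb N[q]$ and is unimodal and palindromic with center
\[\frac{(\ell+r)m-|\lambda|}2-\frac{\ell(\ell+1)}4.\]
Hence $F_r^{\ell,m}(\lambda)$ has the same properties.
\end{enumerate}
\end{Thm}

The proof uses one lemma on $c_I$. Call an ordering $\sigma$ of the edges of a noncrossing matching \emph{admissible} if every edge comes after the other edges nested in it. Let $\iota(\sigma)$ count the side-by-side pairs whose left edge comes first.

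\begin{Lem}[\cite{BW}]\label{hook}
We have $c_I=\sum_\sigma q^{\iota(\sigma)}$, summed over the admissible orderings of $G_I$. Moreover, $c_I$ is a product of $q$-binomial coefficients, and its center is $\rho_I/2$.
\end{Lem}

\begin{proof}
We use induction over all noncrossing matchings, starting from the empty one. If one edge encloses all the others, it comes last, and removing it changes neither side. Otherwise the matching splits into a left part with $k$ edges and a right part with $\ell-k$ edges, where $0<k<\ell$. The admissible orderings are then the shuffles of admissible orderings of the parts. So each side equals $\binom{\ell}{k}_q$ times its values on the two parts. This factor has center $k(\ell-k)/2$, and $k(\ell-k)$ is the number of side-by-side pairs with one edge in each part.
\end{proof}

We now define two linear maps. The \emph{height} of a letter $R$ in a word is one plus the number of $R$'s to its left, minus the number of $C$'s to its left. The $j$-th $R$ of $w_\lambda$ has height $j-y_j$. For $w=w_\lambda$, put
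\[P_w(u)=P_\lambda(u)=\prod_{j=1}^\ell(1-q^{j-y_j}u),\]
and extend linearly to define $P_Z$ for $Z\in W_{\ell,m}$.

A \emph{move} on a word chooses a letter $C$ and erases it, together with the nearest $R$ on its left and the nearest $R$ on its right. Its weight is $q^k$, where $k$ is the number of $C$'s to the right of the chosen one. Define $D:W_{\ell,m}\to W_{\ell,m-1}$ by letting $Dw$ be the weighted sum of the results of all moves on $RwR$. For example, $D(CRC)=qCR+RC$, and
\begin{equation}\label{Drect}
D(R^{\ell-r}C^mR^r)=[m]_q\,R^{\ell-r}C^{m-1}R^r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{rec}]
Step I reduces (a) to an identity for $P_\lambda$. Step II computes $D^\ell w_\lambda$, and Step III turns this computation into the required identity.

\medskip\noindent
\textbf{Step I}. \textit{If $Z\in W_{\ell,m}$ and $P_Z=0$, then $Z\in J$.}

Put $g=RC-qCR$ and $h=RC-CR$. The two generators of $J$ are
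\[gC-Cg=hC-qCh\qquad\text{and}\qquad Rg-gR=Rh-qhR.\]
So, modulo $J$, the element $g$ is central, $Rh\equiv qhR$, and $Ch\equiv q^{-1}hC$. We claim that
\begin{equation}\label{factor}
(1-q)^\ell w_\lambda\equiv\prod_{j=1}^\ell(g-q^{j-y_j}h)\cdot C^{m-\ell}\pmod J.
\end{equation}
This is clear for $\ell=0$. If $m\ge\ell\ge1$, we can write $w_\lambda=vRCv'$ or $w_\lambda=vCRv'$. Let $k$ be the height of the displayed $R$. Substitute $(1-q)RC=g-qh$ or $(1-q)CR=g-h$, and move this factor to the left of $v$. In both cases we get $(1-q)w_\lambda\equiv(g-q^kh)vv'$. The other $R$'s keep their heights in $vv'$, so \eqref{factor} follows by induction on $\ell$.

Consequently, if $P_Z=\sum_iz_iu^i$, then $(1-q)^\ell Z\equiv\sum_iz_ig^{\ell-i}h^iC^{m-\ell}$. This proves Step I.

\medskip\noindent
\textbf{Step II}. \textit{We have $D^\ell w_\lambda=\sum_{r=0}^\ell F_r^{\ell,m}(\lambda)\,R^{\ell-r}C^{m-\ell}R^r$.}

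The $R$'s that $D$ attaches can all be attached in advance. Thus $D^\ell w_\lambda$ is the sum of the results of all sequences of $\ell$ moves on $R^\ell w_\lambda R^\ell$, each weighted by the product of the weights of its moves.

Every $C$ lies in $w_\lambda$, so each move erases an $R$ of $w_\lambda$ as long as one remains. Hence $\ell$ moves erase all the $R$'s of $w_\lambda$ and $\ell$ more. For some $r$, these are the $r$ innermost letters of the left block and the $\ell-r$ innermost letters of the right block. The result is $R^{\ell-r}C^{m-\ell}R^r$.

Join two $R$'s when they are erased by the same move. This gives a noncrossing matching of $2\ell$ letters, in which the first $r$ are left ends and the last $\ell-r$ are right ends. It is therefore $G_I$ for a unique $I$ of size $r$. The label of each bracket is the original number of $C$'s to the left of the corresponding $R$.

Conversely, a sequence with matching $G_I$ is specified by an admissible ordering $\sigma$ and, for each edge in turn, a choice of a remaining $C$ between its ends. When the turn of $\alpha$ comes, there are
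\begin{equation}\label{count}
n_\alpha=\alpha^+-\alpha^--(|\alpha|-1)
\end{equation}
letters $C$ between its ends. There are $m-\alpha^+-k_\alpha$ letters $C$ to its right, where $k_\alpha$ counts the earlier edges lying to the right of $\alpha$. So the choices for $\alpha$ have total weight $q^{m-\alpha^+-k_\alpha}[n_\alpha]_q$. Since $\sum_\alpha k_\alpha=\rho_I-\iota(\sigma)$, equation \eqref{d} shows that the sequences with ordering $\sigma$ have total weight
\[q^{d_{\lambda,I}+\iota(\sigma)}f(\ell,m,\lambda,I).\]
This remains true if the process stops because some $n_\alpha$ is $0$, since both quantities then vanish. Summing over $\sigma$ with Lemma \ref{hook}, and then over $I$, proves Step II.

\medskip\noindent
\textbf{Step III}. \textit{We have}
\begin{equation}\label{poly}
N_{\ell,m}\,P_\lambda=\sum_{r=0}^\ell F_r^{\ell,m}(\lambda)\,P_{(m^r)}.
\end{equation}

We first compute $P_{Dw}$ for any word $w\in W_{\ell,m}$ with $m\ge1$. Index the $R$'s of $RwR$ by $0,\dots,\ell+1$ from left to right. Put $y_0=0$, $y_{\ell+1}=m$, and $p_i(u)=1-q^{i-y_i}u$ for $0\le i\le\ell+1$. The moves between the letters $j$ and $j+1$ have total weight $q^{m-y_{j+1}}[y_{j+1}-y_j]_q$. After such a move, the letter $i$ has height $i+1-y_i$ if $i<j$, and height $i-y_i$ if $i>j+1$. Hence
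\[(1-q)P_{Dw}=\sum_{j=0}^\ell(q^{m-y_{j+1}}-q^{m-y_j})\prod_{i<j}p_i(qu)\prod_{i>j+1}p_i(u).\]
Since $q^{m-y_{j+1}}-q^{m-y_j}=q^{m-y_{j+1}}p_j(qu)-q^{m-y_j}p_{j+1}(u)$, the $j$-th summand is $T_{j+1}-T_j$, where $T_j=q^{m-y_j}\prod_{i<j}p_i(qu)\prod_{i>j}p_i(u)$. The sum telescopes to $T_{\ell+1}-T_0$. By linearity, every $Z\in W_{\ell,m}$ satisfies
\begin{equation}\label{tele}
(1-q)P_{DZ}(u)=(1-qu)P_Z(qu)-(q^m-q^{\ell+1}u)P_Z(u).
\end{equation}
If $P_Z\ne0$ has lowest term $zu^i$, then $i\le\ell$, and the coefficient of $u^i$ on the right is $z(q^i-q^m)$. Therefore, when $m>\ell$, the equality $P_{DZ}=0$ forces $P_Z=0$.

Now take
\[Z=N_{\ell,m}\,w_\lambda-\sum_{r=0}^\ell F_r^{\ell,m}(\lambda)\,R^{\ell-r}C^mR^r.\]
By \eqref{Drect} and Step II, $D^\ell Z=0$. If $m\ge2\ell$, then $\ell$ applications of the preceding observation give $P_Z=0$, which is \eqref{poly}. For fixed $\ell$ and $\lambda$, both sides of \eqref{poly} are Laurent polynomials in $q^m$ with coefficients independent of $m$. They agree for all large $m$, hence for all $m$. This proves Step III.

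\medskip
By Steps I and III, the element $Z$ lies in $J$. So $X(R^{n-m-\ell}Z)=0$ by Lemma \ref{modular}, and this is (a) by \eqref{word}.

For (b), consider a nonzero term. By Step II it is a sum of weights, so it lies in $\mathbb N[q]$. Along an admissible ordering, each $n_\alpha$ in \eqref{count} counts letters and is nonzero, so it is positive. By Lemma \ref{hook}, the term is then a power of $q$ times a product of $q$-binomial coefficients and positive $q$-integers. It is palindromic and unimodal by Section 2.2. Twice its center is
\[2d_{\lambda,I}+\rho_I+\sum_\alpha(n_\alpha-1)=2\ell m-\sum_\alpha(\alpha^++\alpha^-)-\Big(\rho_I+\sum_\alpha|\alpha|\Big).\]
The labels add up to $|\lambda|+(\ell-r)m$. Any two edges are nested or side by side, so $\rho_I+\sum_\alpha|\alpha|=\binom{\ell+1}2$. This gives the stated center.
\end{proof}

\section{Relation with rook placements}

Let $\lambda\subset\ell\times m$ with $\ell\le m$. The \emph{$q$-hit number} $H_r^{\ell,m}(\lambda)$ is a $q$-count of the placements of $\ell$ nonattacking rooks on the $\ell\times m$ board with $r$ rooks in $\lambda$. In the normalization of \cite{CMP,NT}, it can be defined by the following identity, which goes back to Garsia and Remmel \cite{GR} (see \cite[Section 3.1]{NT}):
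\begin{equation}\label{hit}
\sum_{k\ge0}t^k\prod_{i=1}^m[k+i-\lambda_{m+1-i}]_q=\frac{[m-\ell]_q!\,\sum_rH_r^{\ell,m}(\lambda)\,t^r}{(1-t)(1-qt)\cdots(1-q^mt)}.
\end{equation}

\begin{Cor}[{\cite[Corollary 25]{LS}}]\label{FH}
We have $F_r^{\ell,m}(\lambda)=H_r^{\ell,m}(\lambda)$, and this quantity is a linear function of $P_\lambda$.
\end{Cor}

\begin{proof}
The product in \eqref{hit} equals $(1-q)^{-\ell}[k+1]_q\cdots[k+m-\ell]_q\,P_\lambda(q^{k+m-\ell})$, so $H_r^{\ell,m}(\lambda)$ is linear in $P_\lambda$. For $\lambda=(m^a)$ the product is $[m]_q!\binom{k+m-a}{m}_q$. The $q$-binomial theorem then gives $H_r^{\ell,m}((m^a))=\delta_{ra}N_{\ell,m}$. Now apply this linear function to \eqref{poly}.
\end{proof}

\begin{rem}
The values $\delta_{ra}N_{\ell,m}$ show that the $P_{(m^a)}$ form a basis of the polynomials of degree at most $\ell$, in which $P_\lambda$ has coordinates $H_r^{\ell,m}(\lambda)/N_{\ell,m}$. So Step I already proves Guay-Paquet's form of Theorem \ref{rec}(a).
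\end{rem}

\subsection{The $e$-expansion for abelian cases}

The second formula of Lee and Soh, which they relate to a theorem of Abreu and Nigro \cite{AN}, follows as well. We read $[0]_q[-1]_q!$ as $1$; this product occurs only when $r=\ell=n/2$.

\begin{Thm}[{\cite[Theorem 23]{LS}}]\label{e}
Let $\lambda\subset\ell\times(n-\ell)$ with $2\ell\le n$, and put $B_r^\ell(\lambda)=q^rF_r^{\ell,n-r-1}(\lambda)$. Then
\[X_\lambda=\sum_{r=0}^\ell[n-2r]_q\,[n-r-\ell-1]_q!\,[r]_q!\,B_r^\ell(\lambda)\,e_{n-r}e_r.\]
The terms of each $B_r^\ell(\lambda)$ lie in $\mathbb N[q]$ and are unimodal and palindromic with a common center, so $B_r^\ell(\lambda)$ is unimodal.
\end{Thm}

\begin{proof}
For $r<\ell$ we have $n-r-1\ge n-\ell$. For $r=\ell$, the parameter $m$ enters Definition \ref{terms} only through $d_{\lambda,I}$, so $B_\ell^\ell(\lambda)=F_\ell^{\ell,n-\ell}(\lambda)$. Thus Theorem \ref{rec}(b) and Corollary \ref{FH} apply for every $r$. The former gives the last assertion. The latter, with Step I, shows that both sides of the formula are linear in $P_\lambda$. By \eqref{poly}, it suffices to treat $\lambda=((n-\ell)^a)$ for $0\le a\le\ell$. We use induction on $\ell$, noting that an edge of length one with equal labels makes a term vanish.

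Suppose that $a=\ell$, which includes the case $\ell=0$. Only $I=[r]$ can contribute to $B_r^\ell(\lambda)$. If $r<\ell$, then $G_I$ has an edge of length $\ell-r$ with labels $n-\ell$ and $n-r-1$, whose factor is $[0]_q$. If $r=\ell$, the term is $N_{\ell,n-\ell}$. The right side is therefore $[n-\ell]_q!\,[\ell]_q!\,e_{n-\ell}e_\ell$. This equals $X_\lambda$, because the graph is a disjoint union of cliques of sizes $\ell$ and $n-\ell$.

Suppose that $a<\ell$, so that $y_1=0$. The terms with $1\in I$ vanish, and in particular $B_\ell^\ell(\lambda)=0$. If $1\notin I$, then $G_I$ is the labeled matching of $\{i-1:i\in I\}\subset[\ell-1]$, enclosed by an edge of length $\ell$ with labels $0$ and $n-r-1$. This edge changes neither $c_I$ nor $d_{\lambda,I}$, so $B_r^\ell(\lambda)=[n-r-\ell]_qB_r^{\ell-1}(\lambda)$ for $r<\ell$. The formula becomes the one for $\lambda\subset(\ell-1)\times(n-\ell+1)$, which holds by induction.
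\end{proof}

\end{document}
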